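# Recurrent triangulations pack the plane: a proof by the power of a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a recurrent triangulation of the open disc has a circle packing filling the plane, and that a packing filling the unit disc forces transience. If a packing omits a point, the powers of that point with respect to the incircles of the faces define an explicit flow. The flow has no sources, has energy at most 24, and crosses a cut in one direction only. This is impossible in a recurrent graph. The only packing theorem we quote is Koebe's theorem for finite graphs.

## 1. The theorem, earlier proofs, and what is new

Let $K$ be a triangulation of an open disc, that is, a simplicial complex homeomorphic to the plane. Call $K$ *recurrent* or *transient* according to the simple random walk on its 1-skeleton.

As in [Du], a (univalent) *packing* of $K$ is a family of closed discs $D_v\subset\mathbb C$ with centres $z_v$ and radii $r_v>0$, one for each vertex, such that:

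- the discs have disjoint interiors;
- $D_u$ and $D_v$ are tangent whenever $u\sim v$;
- the map $S:K\to\mathbb C$ that sends $v$ to $z_v$ and is affine on faces is an embedding.

The *carrier* is $S(K)$. The following is Theorem 1.1 of [Du].

**Theorem A.** *If $K$ is recurrent, then $K$ has a packing with carrier $\mathbb C$. If $K$ has a packing whose carrier is the unit disc, then $K$ is transient.*

The second assertion is stated in [Du] for bounded degree. We assume no degree bound in either assertion.

### Earlier proofs

McCaughan [Mc] treated bounded degree. He and Schramm [HS2] proved the general theorem using discrete extremal length. I know three shorter arguments.

1. Dubejko [Du] constructs bounded conductances for which the centres are harmonic. Rayleigh monotonicity then shows that a bounded carrier forces transience (see also [GS, Proposition 3.1]). This does not exclude a carrier such as a slit plane. For the first assertion he therefore quotes the He–Schramm uniformization theorem [HS1], which provides a packing of either the plane or the disc.

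2. Gurel-Gurevich, Nachmias and Souto [GNS] compare discrete capacity with the capacity of Brownian motion in the carrier. They assume bounded degree.

3. Nachmias [Na, Theorem 4.4(1)] gives the simplest proof I know that avoids uniformization. He follows a random circle about an omitted point, extracts an infinite path from the discs it meets, and estimates the energy of the averaged flow. It is written for bounded degree, and its energy estimate uses the degree bound and the Ring Lemma.

### What is new

The results are known. The contribution is the proof of Proposition 2, that *any* carrier other than $\mathbb C$ forces transience. It consists of one formula and three checks: a telescoping sum, a difference of squares, and the area of a sphere.

Unlike [Du], the resulting proof of Theorem A needs no uniformization theorem, auxiliary random walk or comparison of networks. Unlike [HS2] and [Na], it does not integrate over curves or convert curves into paths of the graph. Unlike [GNS], it needs no continuous potential theory. The energy estimate does not involve degrees or ratios of radii, and large discs need no separate treatment.

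Several ingredients are borrowed. The incircles and the telescoping sum are central in [Du]. Circling an omitted point is the idea in [Na]. Monotonicity of the power of a point is the idea behind Edelsbrunner's acyclicity theorem [Ed]. Lemma 1 is a variant of T. Lyons' criterion [Ly].

Section 2 contains the new argument. Section 3 proves the standard fact that some packing exists, and completes Theorem A. Section 4 proves two companion results, which are not needed for Theorem A.

## 2. An omitted point forces transience

A *flow* is a function on oriented edges with $J(u,v)=-J(v,u)$. Write
$$\operatorname{div}J(u)=\sum_{v\sim u}J(u,v),\qquad df(u,v)=f(u)-f(v).$$
Norms and inner products are those of $\ell^2$, with each edge counted once. For finitely supported $f$, grouping terms by edges gives
$$\sum_u f(u)\operatorname{div}J(u)=\langle df,J\rangle. \tag{1}$$

**Lemma 1.** *Let $J$ be a flow on a connected, locally finite graph, with $\operatorname{div}J=0$ and $\|J\|<\infty$. Suppose that $J\ge0$ on every edge leaving a vertex set $A$, and that $J(o,o')>0$ on one such edge. Then the graph is transient.*

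*Proof.* Let $f(v)$ be the probability that the walk from $v$ visits $o$ before leaving the ball $B_n$ of radius $n$ about $o$. Then $f(o)=1$, $f=0$ outside $B_n$, and $\operatorname{div}df=0$ on $B_n\setminus\{o\}$. By (1),
$$\|df\|^2=\sum_{v\sim o}(1-f(v))=\deg(o)\,\mathbb P_o(\text{leave }B_n\text{ before returning to }o).$$
On the other hand, $f\ge0$, so Cauchy–Schwarz gives
$$0=\sum_{u\in A}f(u)\operatorname{div}J(u)=\sum_{\substack{u\in A,\ v\notin A\\ u\sim v}}f(u)J(u,v)+\sum_{\text{edges }e\subset A}df(e)J(e)\ \ge\ J(o,o')-\|df\|\,\|J\|.$$
Hence the probability of leaving $B_n$ before returning to $o$ has a positive lower bound independent of $n$. ∎

**Proposition 2.** *If $K$ has a packing whose carrier is not $\mathbb C$, then $K$ is transient.*

*Proof.* Translate so that the carrier omits $0$. Since $K$ is simply connected, there is a continuous branch $\theta$ of $\arg S$ on $K$.

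Identify each face $T$ with its triangle of centres. Let its incircle have centre $c_T$ and radius $\rho_T$. The power of $0$ with respect to this circle is
$$p_T=|c_T|^2-\rho_T^2>0.$$
For an oriented edge $(u,v)$ with face $L$ on its left and face $R$ on its right, define
$$\boxed{\,J(u,v)=\frac{p_R}{1+p_R}-\frac{p_L}{1+p_L}.\,}$$

The incircle of a triangle with sides $r_u+r_v$, $r_v+r_w$, $r_w+r_u$ touches the side $z_uz_v$ at distance $r_u$ from $z_u$. So the incircles of $L$ and $R$ touch their common edge at the same point $t$.

**(i) $J$ has no sources.** The sum defining $\operatorname{div}J(u)$ telescopes over the faces around $u$.

**(ii) $J(u,v)$ has the sign of $\theta(v)-\theta(u)$.** Rotate about $0$ so that the edge points in the positive real direction, and let $y=\operatorname{Im}t$. Then $c_L=t+i\rho_L$ and $c_R=t-i\rho_R$, so
$$p_L=|t|^2+2\rho_Ly,\qquad p_R=|t|^2-2\rho_Ry.$$
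Thus $J(u,v)$ has the sign of $-y$. So does the change of argument as one moves to the right along the line $\operatorname{Im}z=y$. If $y=0$, both vanish, because the edge avoids $0$.

**(iii) $\|J\|^2\le24$.** Project stereographically onto the sphere of diameter $1$ resting on the plane at $0$. The point $z$ goes to height $|z|^2/(1+|z|^2)$. The incircle of $T$ goes to a circle $C_T$, whose Euclidean diameter we call $\delta_T$. The inscribed discs go to caps with disjoint interiors and areas at least $\pi\delta_T^2/4$. The sphere has area $\pi$, so
$$\sum_T\delta_T^2\le4.$$

A tangent line from $0$ touches the incircle of $T$ at a point of modulus $\sqrt{p_T}$. Hence $p_T/(1+p_T)$ is the height of a point of $C_T$. Since $C_L$ and $C_R$ meet, $|J(u,v)|\le\delta_L+\delta_R$. Every face has three edges, so
$$\|J\|^2\le\sum_{\text{edges}}2(\delta_L^2+\delta_R^2)=6\sum_T\delta_T^2\le24.$$

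A triangle does not lie in a ray, so some edge has $\theta(o)<\theta(o')$. Let $A=\{v:\theta(v)\le\theta(o)\}$. By (ii), $J>0$ on every edge leaving $A$, including $(o,o')$. Lemma 1 applies. ∎

## 3. Some packing exists

This is the usual compactness argument (compare [Na, Chapter 4]). We quote one result, which concerns finite graphs only.

**Koebe's theorem** ([Ko]; see [Th, §13.6] or [Na, Chapter 3]). *For every finite connected simple graph drawn in the plane, there are discs with disjoint interiors, one for each vertex, that are tangent exactly when the vertices are adjacent. They can be chosen so that an orientation-preserving homeomorphism of the plane takes the vertices to the centres and the edges to straight segments.*

We also need the Ring Lemma of Rodin and Sullivan [RS], and include a proof.

**Lemma 3.** *Suppose that $k$ discs with disjoint interiors are externally tangent to the unit disc and surround it, each tangent to the next. Then their radii are bounded below by a positive constant depending only on $k$.*

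*Proof.* Let the radii be $a_i$, and put $s_i=\sqrt{a_i/(1+a_i)}$. Let $\varphi_{ij}\in[0,\pi]$ be the angle between the $i$th and $j$th points of tangency on the unit circle. The law of cosines gives
$$\sin(\varphi_{ij}/2)\ge s_is_j\qquad(i\ne j),$$
with equality for cyclically consecutive indices. Also $\sum_i\varphi_{i,i+1}=2\pi$.

If the lemma fails, pass to a limit of the numbers $s_i$ and the points of tangency in which some $s_i$ is zero. The relations above persist. Some consecutive angle is nonzero, so at least two of the $s_i$ are nonzero. A maximal run of zeros is therefore flanked by distinct indices $i,j$ with $s_is_j>0$. All consecutive angles from $i$ to $j$ along this run vanish. Hence $\varphi_{ij}=0$, a contradiction. ∎

**Lemma 4.** *Every triangulation $K$ of an open disc has a packing.*

*Proof.* Identify $K$ with the plane and fix a vertex $o$. Apply Koebe's theorem to the graph induced on the ball $B_n$ about $o$, and normalize $D_o$ to be the unit disc. The faces with all vertices in $B_n$ become positively oriented triangles with disjoint interiors. Their angles sum to $2\pi$ at each vertex of $B_{n-1}$.

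Fix $v$, and apply Lemma 3 in both directions along a path from $o$ to $v$. As $n\to\infty$, the radius $r_v$ stays in a compact subset of $(0,\infty)$ and the centre $z_v$ stays bounded. So all centres and radii converge along a diagonal subsequence.

The limit discs have disjoint interiors and the required tangencies. Their radii are positive, so the limit triangles are nondegenerate. These triangles keep their orientations, angle sums and disjoint interiors. In particular, $S$ is a local homeomorphism.

If two points had the same image under $S$, the images of disjoint neighbourhoods of them would share an open set. A point of that set lying on no edge would be interior to two triangles, which is impossible. Thus $S$ is an embedding. ∎

**Proof of Theorem A.** If $K$ is recurrent, the packing from Lemma 4 has carrier $\mathbb C$ by Proposition 2. The second assertion is a special case of Proposition 2. ∎

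*Remark on conventions.* In each face $uvw$, the disc $D_u$ misses the opposite side $z_vz_w$. So $D_u$ lies in the open star of $z_u$. It follows that non-adjacent discs are disjoint, and that the carrier is also the union of the discs and their interstices.

## 4. Two companion results

In this section all degrees are at most $\Delta$. We use T. Lyons' criterion [Ly]: *if a connected, locally finite graph is transient, then for every vertex $o$ there is a flow $I$ with $\operatorname{div}I=\mathbf 1_o$ and $\|I\|<\infty$.*

The first result, due to [Mc, HS2], makes the first assertion of Theorem A an equivalence for bounded degree. Its proof is the standard cutoff argument.

**Proposition 5.** *If $K$ has bounded degree and a packing with carrier $\mathbb C$, then $K$ is recurrent.*

*Proof.* Suppose that $K$ is transient. Take $I$ as above and assume $z_o=0$. The function $f_n(v)=\max(1-|z_v|/n,0)$ has finite support, because $S$ is a homeomorphism onto $\mathbb C$.

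Put $s_v=\min(r_v/n,1)$ if $D_v$ meets $\{|z|\le n\}$, and $s_v=0$ otherwise. Then $|df_n(u,v)|\le s_u+s_v$. When $s_v>0$, the disc $D_v$ contains a disc of radius $ns_v$ inside $\{|z|\le3n\}$. Hence $\sum s_v^2\le9$ and $\|df_n\|^2\le18\Delta$.

Since $df_n\to0$ on each edge, $df_n\to0$ weakly in $\ell^2$. But $\langle df_n,I\rangle=1$ by (1), a contradiction. ∎

The second result is Theorem 1.2 of [Du]. It is due to DeBaun [De] and was extended to planar graphs by Benjamini and Schramm [BS1, BS2]. The proof below uses no packing. It combines the circle-valued conjugate of a flow, familiar from square tilings [BS2], with planar duality (compare [CG]) and Royden's orthogonal projection.

**Theorem B.** *If $K$ is transient and has bounded degree, then it carries a non-constant harmonic function $h$ with $\|dh\|<\infty$.*

*Proof.* We construct a map of total signed area $\pi$, and show that making it harmonic does not change its area.

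*Step 1: a map to the circle.* Take $I$ as above, and choose a face $T_v$ at each vertex $v$. For each edge $uv$, send the amount $I(u,v)$ from $T_u$ to $T_v$ along a simple dual path through faces containing $u$ or $v$. Each path has length at most $2\Delta$, and each dual edge lies on at most $3\Delta$ paths. By Cauchy–Schwarz, the result is a square-summable flow $I^*$ on the dual graph. Its divergence is $\mathbf 1_{T_o}$.

Put $\alpha(u,v)=2\pi I^*(L,R)$, where $L$ and $R$ are the left and right faces of $(u,v)$. The sum of $\alpha$ around a positively oriented face is $2\pi$ for $T_o$ and $0$ for every other face. Since $K$ is simply connected, there is a function $F$ from the vertices to the unit circle with
$$F(v)=e^{i\alpha(u,v)}F(u)\quad\text{whenever }u\sim v.$$
It satisfies $\|dF\|\le\|\alpha\|<\infty$.

*Step 2: signed area.* For complex $H$ with $\|dH\|<\infty$, sum over the positively oriented faces $T=uvw$ to define
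$$\mathcal A(H)=\frac12\sum_T\operatorname{Im}\big(\overline{dH(u,v)}\,dH(u,w)\big)=\frac12\sum_T\Big(\sum_{(x,y)\in\partial T}\operatorname{Im}\big(\overline{H(x)}H(y)\big)\Big).$$
The two expressions agree face by face. The first converges absolutely and is continuous in $dH\in\ell^2$. The second shows that changing finitely many values of $H$ does not change $\mathcal A(H)$, because each edge occurs once in each direction.

For $F$ we obtain
$$\mathcal A(F)=\frac12\sum_T\sum_{\partial T}\sin\alpha=\pi+\frac12\sum_T\sum_{\partial T}(\sin\alpha-\alpha)=\pi.$$
Indeed, $|\sin\alpha-\alpha|\le\alpha^2$, so the last double sum converges absolutely and its terms cancel in pairs.

*Step 3: projection.* Choose finitely supported complex functions $f_n$ such that $df_n$ converges to the orthogonal projection of $dF$ onto the closure of $\{df: f\text{ finitely supported}\}$. The $\ell^2$ limit of $d(F-f_n)$ sums to zero around every cycle, so it equals $dH$ for some $H$.

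This limit is orthogonal to every $d\mathbf 1_v$, so $H$ is harmonic. By Step 2,
$$\mathcal A(H)=\lim_n\mathcal A(F-f_n)=\pi.$$
Thus $H$ is not constant, and its real or imaginary part is the required $h$. ∎
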